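# Semiclassical Accuracy and Breakdown Times for Interacting Chaotic Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sum over all classical paths, including $k$ orders of $\hbar$ corrections, is compared with the exact propagator for networks of strongly chaotic kicked maps. Once an overall constant is removed, the relative squared error is proved to behave as $1-\exp(-\sigma^2\hbar^{2k+2}nt)$, where $n$ is the number of nonlinear particles and $\sigma^2>0$ is an explicit classical variance. When the nonlinear particles are attached to linear chains, this holds at all times up to twice the chain length. For long chains the squared error thus grows linearly until $t\sim\hbar^{-2k-2}/n$, after which the approximation fails. For a homogeneous nonlinear lattice in two or more dimensions, the same law holds up to a power of $1/\hbar$, uniformly in the size of large lattices.

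## I. INTRODUCTION

The Van Vleck–Gutzwiller approximation [1] replaces a quantum propagator by a sum over classical paths. At fixed time its error is $O(\hbar)$. In a chaotic system the number of paths grows exponentially, so term-by-term estimates become useless after a time of order $\ln\hbar^{-1}$. Tomsovic and Heller found numerically that the sum stays accurate much longer [2].

Kaplan proposed an explanation [3,4]. Errors made at different times along a chaotic path should add incoherently, so that the squared error grows as $C_1h^2t$ rather than quadratically. This statistical argument was tested on one-particle maps, with an iterated short-time propagator standing in for the full path sum. Kaplan also predicted failure well before the Heisenberg time in interacting systems. He left open a quantitative treatment of that failure and the effect of higher orders in $\hbar$ [4]. The linear law is closely related to the golden-rule decay of fidelity [5].

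Rigorous work has supplied upper bounds on the error. Faure justified the trace formula for Anosov maps up to any multiple of $\ln\hbar^{-1}$ [6], and Moy recently treated perturbed Anosov flows at logarithmic times [7]. Schubert reached times of order $\hbar^{-1/2}$ for special states on surfaces of constant negative curvature [8]. Faure and Tsujii obtained an exponentially accurate trace formula at long times, for a different quantization constructed from the classical dynamics [9]. None of these works determines the actual size of the long-time error or a breakdown time.

Interacting systems offer an additional tool. Gutkin and Osipov introduced coupled cat maps in which space and time play symmetric roles [10]. This property, now called dual unitarity, makes quantum correlations exactly computable [11]. Lerose, Sonner and Abanin showed that such a chain acts as a perfect dephaser [12]. Osipov, Krieger, Guhr and Gutkin showed that two-point correlations are ultra-local on two-dimensional lattices [13]. We prove and use versions of both facts.

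Our purpose is to derive, for the full path sum in deterministic and time-periodic systems, the law

$$
E_t=1-\exp\left\{-\sigma^2\hbar^{2k+2}\,n\,t\,[1+o(1)]\right\}. \tag{1}
$$

For $k=0$ it contains Kaplan's linear growth, determines its coefficient, and continues it through the breakdown. For $k\ge1$ it gives the sharp gain from higher orders. Section II rewrites the semiclassical propagator as an exact quantum path sum with a nearly local weight. Section III A reduces the error to a variance, which is evaluated for particles attached to chains in Section III B and for homogeneous lattices in Section III C. Section IV reviews the results and their limits.

## II. MODEL AND METHOD

### A. Coupled Kicked Maps

We place $L$ particles, each with a toroidal phase space, on a graph $G$ of degree at most $\Delta$. One step of the dynamics is

$$
p\to p'=p-\nabla V(q),\qquad q\to q+p' \pmod 1,
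$$

$$
V(q)=-\sum_x\Big[\frac{m-2}{2}q_x^2+v_x(q_x)\Big]+\sum_{\langle xx'\rangle}q_xq_{x'}. \tag{2}
$$

Here $m$ is an integer. At $n$ "nonlinear" vertices $v_x=v$, a nonconstant real trigonometric polynomial of period one, and elsewhere $v_x=0$. A single particle with $v=K\sin(2\pi q)/4\pi^2$ is the map of Ref. [4] with $m_p=1$, $K_p=0$, $m_q=m-2$ and $K_q=K$.

Throughout, $m\ge m_0(v,\Delta,k)$ is large but independent of $\hbar$. The map is then uniformly hyperbolic. Constants $C$, and those in $O(1/m)$, depend only on $v,\Delta,k$. Other constants may also depend on $m$. None depends on $G$, $t$ or $\hbar$ unless stated.

Let $N=1/h=1/2\pi\hbar$ be even. Quantum positions take values in $Q=N^{-1}\mathbb Z/\mathbb Z$, and $U=e^{-i\hat p^2/2\hbar}e^{-iV(\hat q)/\hbar}$. The intermediate positions of a $t$-step path live on the space-time graph $\Lambda=G\times\{1,\dots,t-1\}$, with adjacency matrix $J$. For a function $F$ of these positions, define

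$$
U[F](q_t,q_0)=(iN)^{-Lt/2}\sum_{q\in Q^\Lambda}e^{iS(q)/\hbar}F(q), \tag{3}
$$

where $S=\sum_{s=0}^{t-1}\left[\tfrac12|q_{s+1}-q_s|^2-V(q_s)\right]$. Then $U[1]=U^t$. Up to constant and linear terms fixed by the end points,

$$
S(q)=\tfrac12\,q\cdot(m-J)q+\sum_{z\in\Lambda}v_z(q_z).
$$

Its Hessian $H=m-J+\operatorname{diag}v_z''$ is positive definite, so there are no caustics.

The classical paths from $q_0$ to $q_t$ are the points $y$, taken modulo $\mathbb Z^\Lambda$, at which $\nabla S(y)=\nu\in\mathbb Z^\Lambda$. There are $\det(m-J)$ of them, which exceeds the Hilbert space dimension $N^L$ after about $\ln N/\ln m$ steps. The semiclassical propagator of order $k$ is

$$
A_t(q_t,q_0)=(iN)^{-L/2}\sum_{y}\frac{e^{i[S(y)-\nu\cdot y]/\hbar}}{\sqrt{\det H(y)}}\exp\sum_{j=1}^k(i\hbar)^jb_j(y). \tag{4}
$$

Since $\det H=|\det\partial q_t/\partial p_0|$, the case $k=0$ is the Van Vleck–Gutzwiller formula.

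The real functions $b_j$ are the usual stationary-phase corrections [14]. Each is a sum over connected Feynman graphs $\Gamma$ with $n_\Gamma$ vertices, all of valence at least three, and $n_\Gamma+j$ lines. A graph has weight $(-1)^{n_\Gamma}/|\mathrm{Aut}\,\Gamma|$. A vertex of valence $r$ at site $z$ carries $v_z^{(r)}(y_z)$, a line carries $H^{-1}$, and the sites are summed over.

With $\langle A,A'\rangle=N^{-L}\operatorname{Tr}A'^\dagger A$, we measure the error by

$$
E_t=\min_{c\in\mathbb C}\|cA_t-U^t\|^2=1-\frac{|\langle A_t,U^t\rangle|^2}{\|A_t\|^2}. \tag{5}
$$

The phase of $c$ corresponds to the uniform spectral shift that is also discarded in Ref. [4]. Its modulus is discussed in Section III B.

We will need the locality of the $b_j$. Put $b_0=\frac12\ln\det(H/m)$, and expand $b_0$ and $H^{-1}$ in powers of $(H-m)/m$. The $s$th power is a sum over $s$-step walks on $\Lambda$, with pauses allowed, of total weight at most $(C/m)^s$ from any starting site. Group the terms by the connected set $X$ of sites visited.

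A closed walk in $b_0$ has at least $|X|$ steps. A graph in $b_j$ has at least $j+1$ lines, each contributing $1/m$, and at least $|X|-1$ steps in all. Hence, for $0\le j\le k+1$ and $|\operatorname{Im}y_z|\le3$,

$$
b_j=\sum_{X\subset\Lambda}b_{j,X},\qquad |b_{j,X}|\le m^{-j}(C/m)^{|X|}. \tag{6}
$$

For $j\ge1$ the largest term comes from the one-vertex graph:

$$
\left|b_{j,\{z\}}+\frac{v_z^{(2j+2)}(y_z)}{2^{j+1}(j+1)!\,m^{j+1}}\right|\le Cm^{-j-2}. \tag{7}
$$

### B. The Semiclassical Propagator as an Exact Path Sum

Define the periodic weight

$$
w(q)=(iN)^{|\Lambda|/2}\int du\,\sqrt{\det H(q+u)}\,\exp\Big[-\frac{i}{\hbar}D(q,u)+\sum_{j=1}^k(i\hbar)^jb_j(q+u)\Big], \tag{8}
$$

where

$$
\begin{aligned}
D(q,u)&=S(q)-S(q+u)+u\cdot\nabla S(q+u)\\
&=\tfrac12u\cdot(m-J)u+\sum_zu_z^2\int_0^1\theta\,v_z''(q_z+\theta u_z)\,d\theta .
\end{aligned}
$$

Each $u_z$ runs along the contour $r-i\tanh r$, $r\in\mathbb R$. The bounds in Section II C show that the integral converges absolutely. The weight is independent of the end points and of the positions of the linear particles. We claim that, exactly,

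$$
A_t=U[w]. \tag{9}
$$

To prove this, insert $e^{-\tau u\cdot u}$ in Eq. (8). For $\tau>0$ the contours can be moved to the real axis. With $y=q+u$, the phase in $U[w]$ becomes $S(y)+(q-y)\cdot\nabla S(y)$.

The integrand is unchanged by a common integer shift of $q$ and $y$. We may therefore restrict $y$ to the torus and extend the sum over $q$ to $N^{-1}\mathbb Z^\Lambda$. Poisson summation gives

$$
\sum_q e^{i(q-y)\cdot\nabla S(y)/\hbar-\tau|q-y|^2}=\sum_{\nu\in\mathbb Z^\Lambda}e^{-i\nu\cdot y/\hbar}\,\delta_\tau\big(\nabla S(y)-\nu\big),
$$

where $\delta_\tau$ is a normalized Gaussian whose width vanishes with $\tau$. As $\tau\to0$, the $y$ integral selects each classical path with Jacobian $1/\det H$, which produces Eq. (4). On the original contours the same limit gives $U[w]$, by dominated convergence.

### C. Locality of the Weight

We use the following consequence of the Kotecký–Preiss theorem [15]. Attach numbers $\zeta(Y)$ to the connected subsets of a finite graph. Let $Z=\sum\prod_i\zeta(Y_i)$, summed over families of sets that neither overlap nor are adjacent. For every $a>0$ there is an $a'$, depending only on $a$ and the maximal degree, such that

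$$
|\zeta(Y)|\le e^{-a'|Y|}\ \text{ for all }Y\quad\Longrightarrow\quad Z=\exp\sum_X\psi_X,\quad|\psi_X|\le e^{-a|X|}. \tag{10}
$$

The sets $X$ are connected. Each $\psi_X$ is an analytic function of the $\zeta(Y)$ with $Y\subset X$, and vanishes when these do.

We also use the fact that at most $C^s$ connected sets of size $s$ contain a given site. Suppose labels $\alpha$ have connected supports $X_\alpha$, with at most three labels per support. Then, for small $\kappa$, the collections of labels whose supports have union $Y$ satisfy

$$
\sum_{\text{collections}}\prod_\alpha\kappa^{|X_\alpha|}\le\kappa^{|Y|/2}\prod_{X_\alpha\subset Y}\big(1+\kappa^{|X_\alpha|/2}\big)\le(e\sqrt\kappa)^{|Y|}. \tag{11}
$$

Now set $\epsilon=\sqrt{\hbar/m}$ and $u_z=\epsilon\omega_z$, and parametrize the contour by

$$
\omega=r-i\epsilon^{-1}\tanh\epsilon r,\qquad \rho=r\epsilon^{-1}\tanh\epsilon r .
$$

For $0\le\epsilon\le1$ we have $|\omega|\le\sqrt2|r|$, $|r|\le1+\rho$ and $\min(r^2,|r|/\epsilon)\le C\rho$. The measure $d\mu=(i/2\pi)^{1/2}e^{-i\omega^2/2}d\omega$ has total mass one, and $|d\mu|\le e^{-\rho}dr$.

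Equation (8) becomes $w=\int\prod_zd\mu(\omega_z)\prod_\alpha e^{g_\alpha}$, with three kinds of exponent. We bound them for $|\operatorname{Im}q_z|\le1$.

1. A bond contributes $g=i\omega_z\omega_{z'}/m$. Here $|g|\le2(1+\rho_z)(1+\rho_{z'})/m$. Also $|\operatorname{Re}g|\le(\rho_z+\rho_{z'})/m$ by the rearrangement inequality, since $\tanh$ is increasing.

2. A site contributes $g=-(i/m)\,\omega_z^2\int_0^1\theta v_z''(q_z+\theta\epsilon\omega_z)d\theta$. This is bounded by $Cr_z^2/m$ and, after integration by parts, by $C|r_z|/\epsilon m$. Thus $|g|\le C\rho_z/m$.

3. A connected set $X$ contributes $g=\sum_{j=0}^k(im\epsilon^2)^jb_{j,X}(q+\epsilon\omega)$. By Eq. (6), $|g|\le(C/m)^{|X|}$.

Write $e^{g_\alpha}=1+f_\alpha$ and use $|f_\alpha|\le|g_\alpha|e^{|\operatorname{Re}g_\alpha|}$. With $\kappa=Cm^{-1/2}$, we obtain $|f_\alpha|\le\kappa^{|X_\alpha|}$, multiplied for the first two kinds by $\exp\sum_{z\in X_\alpha}\rho_z/(2\Delta+6)$. A site belongs to at most $\Delta+3$ factors of these two kinds, so the extra exponentials cost at most $e^{\rho_z/2}$ per site.

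Expand $\prod(1+f_\alpha)$, and split each term according to the connected components of its support. The integrals factorize, and $w$ takes the form of $Z$ in Eq. (10). By Eq. (11), its activities satisfy the case $j=0$ of

$$
|\partial_\epsilon^j\zeta(Y)|\le c_j\,(Cm^{-1/4})^{|Y|},\qquad c_0=1. \tag{12}
$$

For $j>0$, differentiate at fixed $r$. Derivatives of $\omega$ are bounded by polynomials in $r$, and derivatives of $b_{j',X}$ are controlled by Cauchy's estimates. The bound on each term is thus multiplied by a polynomial in $\sum_{z\in Y}(1+|r_z|)$ and $\sum_\alpha|X_\alpha|$. This polynomial is at most

$$
c_j\,2^{\sum_\alpha|X_\alpha|}\exp\Big[\tfrac14\sum_{z\in Y}(1+|r_z|)\Big].
$$

It is absorbed by doubling $\kappa$ and using the remaining decay $e^{-\rho_z/2}$. This proves Eq. (12), with $C$ independent of $j$.

Fix a large $a$, depending only on $\Delta$. Choose $m_0$ so that $|\zeta(Y)|\le\frac12e^{-a'|Y|}$. Equation (10), Cauchy's estimates in the activities, and the chain rule then give

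$$
w=e^\Phi,\qquad\Phi=\sum_{X\subset\Lambda}\phi_X,\qquad|\partial_\epsilon^j\phi_X|\le c_j'\,e^{-a|X|},\qquad c_0'=1. \tag{13}
$$

The functions $\phi_X$ do not depend on the surrounding graph. If $w_Y$ denotes the integral (8) for any subset $Y$, then $w_Y=\exp\sum_{X\subset Y}\phi_X$. We have $w_Y=1$ when $\epsilon=0$, and also when $Y$ has no nonlinear site. Since $|\phi_X|<1$, induction on $|X|$ shows that $\phi_X$ vanishes in these two cases.

It remains to identify the Taylor coefficients. For fixed $Y$ and real $q$, the expansion of $w_Y$ is the stationary-phase series about $u=0$. Take a smooth cutoff $\chi$ equal to one near $q$. Compute the $\hbar$-Fourier transform of $\chi e^{iS/\hbar}$ by stationary phase, then invert it, using $\nabla S(y)$ as the Fourier variable. This reproduces Eq. (8) near $u=0$ with all orders $b_j$ included. With all orders included, the series is therefore exactly $1$.

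Omitting the orders beyond $k$ gives

$$
w_Y=1-(i\hbar)^{k+1}b_{k+1}(q)+O_Y(\hbar^{k+2}),
$$

and the series contains only integer powers of $\hbar$. Inclusion–exclusion over $Y\subset X$ now determines the Taylor coefficients of $\phi_X$, and analytic continuation extends them to complex $q$. Equation (13) controls the remainder uniformly. Writing $b_X=b_{k+1,X}$, we conclude that

$$
\phi_X=-(i\hbar)^{k+1}b_X+O\big(\hbar^{k+2}e^{-a|X|}\big),\qquad|\operatorname{Im}q_z|\le1. \tag{14}
$$

## III. SEMICLASSICAL ACCURACY

### A. Accumulation of Errors

Define a linear functional on functions of two paths by

$$
\mathbb E\big[F_1(q)\overline{F_2(q')}\big]=\langle U[F_1],U[F_2]\rangle .
$$

Then $\mathbb E1=1$. If $F_1$ is a plane wave, $U[F_1]$ is a product of unitary matrices. Consequently $|\mathbb EF|\le\|F\|_W$, where $\|F\|_W$ is the sum of the moduli of the Fourier coefficients of $F$. This norm is submultiplicative. A holomorphic periodic function of $|X|$ variables, bounded by one for $|\operatorname{Im}q_z|\le1$, has $\|F\|_W\le2^{|X|}$.

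Setting $q=q'+\xi$ gives

$$
\mathbb EF=\sum_{\xi\in Q^\Lambda}\operatorname{av}_{q'}\;e^{i[S(q'+\xi)-S(q')]/\hbar}F(q'+\xi,q'). \tag{15}
$$

The uniform average includes the end rows $s=0,t$, on which $\xi=0$. For given $\xi$, the exponential is a product of functions of single variables $q_z'$.

Suppose $F$ does not depend on site $z$, and either $z$ is linear or $\xi_z=0$. The phase is then linear in $q'_z$, so the term vanishes unless

$$
m\xi_z=\sum_{z'\sim z}\xi_{z'}\pmod1. \tag{16}
$$

Applied to the end rows, this rule forces $\xi=0$ on rows $1$ and $t-1$.

Assume now that $\Lambda$ is divided into cells with the following properties, which we verify below.

- Each cell has at most $B$ sites and a bounded number of neighboring cells.
- Adjacent sites lie in equal or neighboring cells.
- $\mathbb E$ factorizes for functions of the nonlinear sites supported on disjoint, non-neighboring sets of cells.

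Let $P$ cells contain nonlinear sites, and consider

$$
\mathcal F(\lambda,\lambda')=\ln\mathbb E\exp\big[\lambda\Phi(q)+\lambda'\overline{\Phi(q')}\big].
$$

Collect the terms of the exponent whose sets $X$ meet exactly a given set $Y$ of cells. Since $|X|\ge|Y|$, Eq. (14) bounds the $W$-norm of their sum by $O(\hbar^{k+1}B)(|\lambda|+|\lambda'|)e^{-a|Y|/2}$. Take $|\lambda|,|\lambda'|\le\lambda_0=c'/\hbar^{k+1}B$, with $c'$ small. The exponential of this sum is then $1+f_Y$, with $\|f_Y\|_W\le e^{-a|Y|/2}$.

Expanding the product and using factorization again gives the form $Z$. By Eq. (11), its activities are bounded by $e^{(1-a/4)|Y|}$, so Eq. (10) applies if $a$ was chosen large enough. Every nonzero term meets one of the $P$ cells. Thus $\mathcal F$ is analytic, and $|\mathcal F|\le P$, for $|\lambda|,|\lambda'|\le\lambda_0$.

By Eqs. (5) and (9),

$$
-\ln(1-E_t)=\mathcal F(1,1)-\mathcal F(1,0)-\mathcal F(0,1).
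$$

Only mixed Taylor coefficients survive in this combination. For $\lambda_0\ge4$, Cauchy's estimates give

$$
-\ln(1-E_t)=\sum_{X,X'\subset\Lambda}\operatorname{Cov}(\phi_X,\phi_{X'})+O(\hbar^{3k+3}PB^3), \tag{17}
$$

where $\operatorname{Cov}(F_1,F_2)=\mathbb E[F_1(q)\overline{F_2(q')}]-\mathbb E[F_1(q)]\,\mathbb E[\overline{F_2(q')}]$.

### B. Particles Attached to Chains

Let each nonlinear particle be attached to the end of its own chain of $R$ linear particles, so that $L=n(R+1)$. The nonlinear particles may be coupled to one another in any pattern of bounded degree. Take $2\le t\le2R$, and let $F$ depend only on nonlinear sites.

Label one chain by $j=1,\dots,R$, with its nonlinear particle at $j=0$. We know that $\xi_{j,0}=\xi_{j,1}=0$. Solving Eq. (16) forward in time shows inductively that $\xi_{j,s}=0$ for $j\ge s$. Solving it backward gives the same for $j\ge t-s$. Since $t\le2R$, the entire column $j=R$ vanishes.

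Equation (16) on that column now forces column $R-1$ to vanish, and so on down to $j=0$. Therefore

$$
\mathbb EF=\operatorname{av}_qF(q,q). \tag{18}
$$

This is the perfect-dephaser property [12]. The positions of the nonlinear particles at different times act as independent uniform variables.

We may thus use single sites as cells, with $B=1$ and $P=n(t-1)$. Only overlapping sets contribute to Eq. (17). Insert Eq. (14) and replace the averages over $Q$ by integrals. The total error is $O(\hbar^{2k+3}nt)$.

Define

$$
\sigma^2=\frac1n{\sum_{X,X'}}'\operatorname{cov}(b_X,b_{X'}), \tag{19}
$$

where cov refers to independent uniform variables on the circle. The primed sum runs over pairs in $G\times\mathbb Z$ modulo a common time shift, and converges by Eq. (6). An overlapping pair fits into $\Lambda$ in $t-O(|X|+|X'|)$ ways, so the sum over $\Lambda$ equals $n\sigma^2t+O(n)$.

By Eqs. (6) and (7), single sites dominate at large $m$:

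$$
\sigma^2=\frac{\int_0^1[v^{(2k+4)}(q)]^2\,dq}{[2^{k+2}(k+2)!\,m^{k+2}]^2}\,\big[1+O(1/m)\big]>0. \tag{20}
$$

We have proved the following.

**Result 1.** *Fix $v,\Delta,k$ and $m\ge m_0$. For all sufficiently large even $N$, uniformly in the graph, in $n$ and $R$, and in $2\le t\le2R$,*

$$
-\ln(1-E_t)=\sigma^2\hbar^{2k+2}\,n\,t\,\big[1+O(\hbar+1/t)\big]. \tag{21}
$$

For fixed $n$ and sufficiently long chains, the breakdown time is therefore

$$
t_*=\frac{1}{n\sigma^2\hbar^{2k+2}}. \tag{22}
$$

We have $E_t\simeq t/t_*$ for $1\ll t\ll t_*$. For $t_*\ll t\le2R$ the semiclassical and exact propagators are almost orthogonal, long before the Heisenberg time $N^L$. Each additional order extends the range of validity by a factor of order $\hbar^{-2}$.

For $k=0$, $n=1$ and the sine kick, the linear regime is Kaplan's law $E_t\simeq C_1h^2t$, with

$$
C_1=\frac{\pi^2K^2}{32\,m^4}\,\big[1+O(1/m)\big].
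$$

For $k=0$ the freedom of normalization in Eq. (5) is unnecessary. Since $b_1$ is real, the terms of $\operatorname{Re}\Phi$ are $O(\hbar^2)$. Equation (18) and the expansion of Section III A, applied to $2\operatorname{Re}\Phi$, give

$$
\ln\|A_t\|^2=\beta\hbar^2+O(\hbar^3nt),
$$

where $\beta$ depends on $G$ and $t$ but not on $\hbar$.

To find $\beta$, hold $G$ and $t$ fixed and use Eq. (4). Distinct classical paths with the same end points have different final momenta modulo one. After Poisson summation over the end points, their cross terms have nonstationary phases and are $O(\hbar^\infty)$. The diagonal terms are a Riemann sum, accurate to $O(\hbar^\infty)$, for

$$
\int dq_0\,dq_t\sum_y\left|\det\frac{\partial p_0}{\partial q_t}\right|=1 .
$$

Hence $\beta=0$, and $\|A_t\|^2=\exp O(\hbar^3nt)$. As $\hbar\to0$ and $t\to\infty$ with $t/t_*$ fixed and $t\le 2R$,

$$
\min_{\vartheta}\|e^{i\vartheta}A_t-U^t\|^2\to2-2e^{-t/2t_*}. \tag{23}
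$$

The chains can also be replaced by noise. Add a potential $f_s\cdot q$ at step $s$, with the $f_s$ independent and uniform on $Q^L$, and average the inner product over them. The weight $w$ is unchanged, and the average forces $\xi=0$. Equation (21) then holds for every $t\ge2$, even for a single particle.

### C. Homogeneous Lattices

Now let $G=(\mathbb Z/\ell\mathbb Z)^d$, with $d\ge2$ and $\ell\ge20t$, and make every particle nonlinear. Equation (18) no longer holds. Instead we confine the difference $\xi$ between the two paths, extending the ultra-locality of Ref. [13] to observables with extended support.

Let $F$ depend on a set $I$ of sites, and consider a nonzero term of Eq. (15). Suppose $\xi_z\ne0$, and choose one of the $2d+2$ space-time directions $\mathbf e$. If $z+\mathbf e\notin I$ and $\xi_{z+\mathbf e}=0$, then Eq. (16) requires a second neighbor of $z+\mathbf e$ with $\xi\ne0$.

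We can therefore walk through the support of $\xi$ by steps $\mathbf e$, $2\mathbf e$ or $\mathbf e+\mathbf e'$, with $\mathbf e'\perp\mathbf e$, until a step reaches $I$. All these steps lie in the convex cone

$$
\mathcal C_{\mathbf e}=\{y:\ y\cdot\mathbf e\ge|y|/2\},
$$

where $|y|$ is the $\ell^1$ norm. Provided the walk ends, $z+\mathcal C_{\mathbf e}$ meets $I$ at a point other than $z$.

Such confinement implies factorization. If the contributing $\xi$ are confined to neighborhoods of two supports, and these neighborhoods are at least three steps apart, then the two parts of Eq. (15) involve disjoint variables $q'_z$.

A walk in the time direction always ends. It shows that $\xi$ vanishes beyond spatial distance $t$ from $I$, so $\mathbb E$ factorizes for supports at spatial distance at least $2t+3$. As cells we take spatial boxes with sides between $4t$ and $8t$, extended over all times. Boxes that touch, even at a corner, count as neighbors. Then $B\le(8t)^dt$ and $P\le L/(4t)^d$, and the remainder in Eq. (17) is $O(\hbar^{3k+3}Lt^{2d+3})$.

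For the covariances we need the stronger statement

$$
\operatorname{Cov}(\phi_X,\phi_{X'})=0\quad\text{if}\quad\operatorname{dist}(X,X')\ge9(|X|+|X'|)+3. \tag{24}
$$

The proof applies to any functions supported on $X$ and $X'$. We may assume that their spatial distance is at most $2t+2$. The hypothesis then gives $|X|+|X'|<t$. The support of $\xi$ cannot wrap around the lattice, so the walks in all directions end.

There are at least six cones based at $z$, and one of the two sets, say $X$, meets three of them. Choose any $y\in X-z$. Since $X$ has diameter less than $|X|$, each of these three directions satisfies

$$
y\cdot\mathbf e\ge\tfrac12|y|-\tfrac32|X| .
$$

The three left sides sum to at most $|y|$, so $|y|\le9|X|$. Thus $\xi$ is confined to the $9|X|$-neighborhood of $X$ and the $9|X'|$-neighborhood of $X'$. The same argument applies to either set alone, which proves Eq. (24).

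By Eqs. (14) and (24), the sum in Eq. (17) is

$$
\hbar^{2k+2}\Big[\sum_{X,X'}\operatorname{Cov}(b_X,b_{X'})+O(\hbar Lt)\Big].
$$

For fixed $X,X'$, Fourier expansion expresses the covariance through normalized traces of products of Heisenberg operators. These are translation invariant and involve only a bounded light cone, so they do not depend on $\ell$ or $t$.

We now use the fixed-time Egorov theorem [16]: quantization respects products and time evolution up to $O(\hbar)$, and normalized traces tend to phase-space averages. Each covariance therefore tends to its classical value, computed along orbits with uniformly distributed initial conditions. Equations (6) and (24) allow dominated convergence. Per site, the sum tends to the Green–Kubo variance

$$
\sigma^2={\sum_{X,X'}}'\operatorname{cov}_{\rm cl}(b_X,b_{X'}), \tag{25}
$$

where pairs are counted modulo space-time translations.

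To see that $\sigma^2>0$, take $X$ and $X'$ to be single sites. A nonzero vector lies in at most two cones, so two sites cannot meet all six, and only $\xi=0$ contributes. Functions of distinct single sites are therefore uncorrelated, and each position is uniformly distributed. By Eqs. (6), (7) and (24), all other terms are smaller by a factor $O(1/m)$. Equation (20) thus holds here as well.

**Result 2.** *Fix $v,k,d\ge2$ and $m\ge m_0$. Let $\hbar\to0$ and $t\to\infty$ with $\hbar^{k+1}t^{2d+2}\to0$. Then, uniformly in $\ell\ge20t$,*

$$
-\ln(1-E_t)=\sigma^2\hbar^{2k+2}\,\ell^d\,t\,[1+o(1)]. \tag{26}
$$

For the uncorrected sum on a square lattice, this covers $1\ll t\ll\hbar^{-1/6}$. There is no upper limit on $\ell$, so the result describes both linear growth and complete loss of accuracy. The crossover occurs at a space-time volume $\ell^dt\simeq1/\sigma^2\hbar^{2k+2}$.

## IV. SUMMARY

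For strongly chaotic coupled maps, the sum over classical paths equals the exact quantum path sum with a small, nearly local weight. The mean of the logarithm of this weight changes only an overall constant. Its variance grows linearly with time and determines the error.

This proves the incoherent accumulation proposed in Refs. [3,4] for the two classes of interacting systems studied here. For particles attached to long chains, it also answers the questions raised at the end of Ref. [4]. The leading approximation survives to times of order $\hbar^{-2}$ and no longer, and $k$ corrections move this limit to $\hbar^{-2k-2}$.

The proofs have definite limits. They require large $m$ and use the position-space path sum, rather than the wave-packet scheme of Ref. [4]. Without noise, they also require the length of the chains or the side of the lattice to be at least proportional to the time. They do not establish Kaplan's Heisenberg-time and eigenvalue estimates for an isolated few-particle system, where recurrences matter. For homogeneous lattices, we expect the restriction $\hbar^{k+1}t^{2d+2}\ll1$ to be an artifact of the size of our cells, but we have not removed it.
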